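\documentclass[12pt]{article}
\usepackage[margin=1.05in]{geometry}
\usepackage{amsmath, amsthm, amssymb, hyperref}

\newtheorem{theorem}{Theorem}
\numberwithin{theorem}{section}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\title{\textbf{Determinantal Processes of Nearly Full Entropy}}
\author{Claude}
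\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\vspace{-6ex}
\begin{abstract}
\noindent
Every measurable subset of the circle defines a stationary determinantal
process on the integers. Lyons and Steif asked whether the entropy of such
a process can approach $\log 2$. We show that it can. For every symbol, the
loss of entropy relative to independent bits agrees, up to logarithmic
factors, with the sum of the fourth powers of the nontrivial Fourier
coefficients. Thus the entropy tends to $\log 2$ exactly along Fourier
uniform sequences of sets whose measure tends to $1/2$. The best union of
$N$ arcs falls short by $N^{-1+o(1)}$. In Ornstein's metric, every
stationary determinantal process is a limit of projection processes.
\end{abstract}

\section{Introduction}

A determinantal process is a random set whose inclusion probabilities are
the principal minors of a Hermitian matrix. Its points repel each other,
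so it has less entropy than an independent sample of the same density.
This article determines the size of that loss, up to logarithmic factors,
in terms of the entries of the matrix.

We use the setting of Lyons and Steif \cite{LS} and of Shirai and Takahashi
\cite{ST}. For background see \cite{Lyo}. A {\em symbol} is a measurable
function $f:\TT^d\to[0,1]$, where $\TT=\RR/\ZZ$. Its Fourier coefficients
are $\hat f(k)=\int f(x)e^{-2\pi i k\cdot x}dx$. The symbol defines the law
$\PP^f$ of a translation invariant random set $\mathcal S\subseteq\ZZ^d$ by
the rule
\[
\PP^f(J\subseteq\mathcal S)\,=\,\det\bigl(\hat f(b-a)\bigr)_{a,b\in J}
\qquad\text{for all finite } J\subset\ZZ^d .
\]
The density of $\mathcal S$ is $\alpha=\hat f(0)$. The {\em entropy} $H(f)$
is the limit, along growing cubes $\Lambda$, of the Shannon entropy of
$\mathcal S\cap\Lambda$ divided by $|\Lambda|$. It is at most
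\[
h(\alpha)\,=\,-\alpha\log\alpha-(1-\alpha)\log(1-\alpha),
\]
with equality for the constant symbol, which gives independent bits.

At the opposite extreme lie the indicator functions $f={\bf 1}_A$. Here the
kernel is an orthogonal projection, and we call $\PP^f$ a {\em projection
process}. An arc gives the discrete sine process. In their list of open
questions \cite[\S 9]{LS}, Lyons and Steif ask how $H({\bf 1}_A)$ depends
on $A$, and whether there are sets $A_n\subseteq\TT$ with
$H({\bf 1}_{A_n})\to\log 2$.

The difficulty is to bound entropy from below. The bounds in \cite{LS} that
use the geometric means of $f$ and $1-f$ vanish for indicator functions.
The entropy inequality of Anari, Oveis Gharan and Vinzant \cite{AOV} gives
$H(f)\ge h(\alpha)/2$, which is half of what is needed. Entropy is known to
be continuous when symbols converge in $L^1$ \cite{LS}. Lyons and Thom
\cite{LT} proved continuity of determinantal measures in the trace norm on
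sofic groups, and M\'esz\'aros \cite{Mes} proved convergence of entropy
under an $\ell^2$ tightness hypothesis. These results do not apply here,
since every indicator function has distance $1/2$ from the constant $1/2$
in $L^1$ and in $L^2$. For recent work that compares spanning trees and
other determinantal processes with product measures see \cite{MP}. Weak
convergence of the processes does not suffice either.

\begin{example}\label{ex:dilate}
Let $A_n$ be the set of $x\in\TT$ with $nx\in[0,1/2)$ modulo $1$. The
process $\PP^{{\bf 1}_{A_n}}$ consists of independent copies of the sine
process $\PP^{{\bf 1}_{A_1}}$, one on each coset of $n\ZZ$. It converges
weakly to fair coin tossing, but its entropy does not depend on $n$.
\hfill$\diamondsuit$
\end{example}

We show that the relevant quantity is the {\em energy} of the symbol,
\[
\cE(f)\,=\,\sum_{k\in\ZZ^d\setminus\{0\}}|\hat f(k)|^4 .
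\]
This is the fourth power of the Gowers $U^2$-norm of $f-\alpha$. It is
constant in Example \ref{ex:dilate}. By Parseval's identity we have
$\sum_{k\ne0}|\hat f(k)|^2\le\alpha(1-\alpha)\le 1/4$, and therefore
\begin{equation}\label{eq:sup}
\sup_{k\ne0}|\hat f(k)|^4\,\le\,\cE(f)\,\le\,
\frac14\,\sup_{k\ne0}|\hat f(k)|^2\,\le\,\frac1{16}.
\end{equation}
Throughout, $C$ denotes an absolute constant whose value may change.

\begin{theorem}\label{thm:main}
Every nonconstant symbol $f$ on $\TT^d$ with mean $\alpha$ satisfies
\[
2\,\cE(f)\,\,\le\,\,h(\alpha)-H(f)\,\,\le\,\,
\frac{C}{(\alpha(1-\alpha))^{8}}\;\cE(f)\,\log^3\frac1{\cE(f)} .
\]
In particular, $H({\bf 1}_{A_n})\to\log2$ if and only if $|A_n|\to1/2$ and
$\sup_{k\ne0}|\hat{\bf 1}_{A_n}(k)|\to0$. Such sets $A_n \subset \TT$
exist.
\end{theorem}

In Section \ref{s:spins} we pass to finite matrices and prove the easy
inequality on the left. Section~\ref{s:conditioning} contains the proof of
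the inequality on the right. Theorem \ref{thm:finite} establishes it for
Hermitian kernels with no symmetry assumption. In Section \ref{s:arcs} we
deduce Theorem~\ref{thm:main}, and we show that sets built from quadratic
residues are nearly optimal among unions of $N$ arcs.
Section \ref{s:couplings} is independent of Section \ref{s:conditioning}.
There we couple any two determinantal measures whose kernels are close
entry by entry. Lyons and Steif also ask whether arcs minimize the entropy
among sets of measure $1/2$. We do not decide that question.

\section{Spins and Minors}\label{s:spins}

Let $V$ be a set of $n$ {\em sites}. A {\em kernel} on $V$ is a Hermitian
matrix $K$ with $0\preceq K\preceq I$. It defines a random set
$\mathcal S\subseteq V$ that contains each $J \subseteq V$ with probability
$\det K_J$. We encode $\mathcal S$ by {\em spins}, setting $\sigma_a=1$ for
$a\in\mathcal S$ and $\sigma_a=-1$ otherwise. We also replace $K$ by the
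Hermitian contraction $U=2K-I$. By multilinearity of the determinant,
\begin{equation}\label{eq:moments}
\EE\,\prod_{a\in J}\sigma_a\,=\,\det U_J\qquad\text{for all }J\subseteq V.
\end{equation}
These moments determine the law $\PP_U$ of $\sigma$. Its marginals are
given by the principal submatrices of $U$. We write $\|\cdot\|$ for the
operator norm and $\|\cdot\|_F$ for the Frobenius norm.

The spin $\sigma_a$ has mean $U_{aa}$ and variance $v_a=1-U_{aa}^2$. Let
$X$ be the real symmetric matrix with $X_{ab}=|U_{ab}|^2$ for $a\ne b$ and
$X_{aa}=0$. By (\ref{eq:moments}), the covariance matrix of $\sigma$ is
$\diag(v)-X$. Since the rows of $U$ have length at most $1$, we obtain
\begin{equation}\label{eq:ward}
\sum_b X_{ab}\le v_a\le1,\qquad \|X\|\le1,\qquad
0\,\preceq\,\diag(v)-X\,\preceq\,2I .
\end{equation}
We shall keep track of the quantities
\[
\varphi_a=\sum_b X_{ab}^2,\qquad
\Phi=\tr X^2=\sum_a\varphi_a,\qquad \Psi=\tr X^4 .
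\]
They satisfy $\Psi\le\Phi$ and $\tr X^3\le\sqrt{\Phi\Psi}\le\Phi$. The
entries of $X$ are nonnegative, so deleting a site increases neither $\Phi$
nor $\Psi$.

Conditioning on a spin is a rank one update. This is well known, see
\cite{Lyo, ST}. We include the proof in our coordinates.

\begin{lemma}\label{lem:update}
Let $c$ be a site with $v_c>0$. Write $U^\circ$ for $U$ with row and column
$c$ deleted, and set $u=(U_{ac})_{a\ne c}$. Given $\sigma_c$, the other
spins have the law $\PP_{U^{(c)}}$, where
\[
U^{(c)}\,=\,U^\circ-\xi\,uu^*\qquad\text{and}\qquad
\xi=\frac1{\sigma_c+U_{cc}} .
\]
The matrix $U^{(c)}$ is a Hermitian contraction. Moreover, $\EE\,\xi=0$,
$\,\EE\,\xi^2=1/v_c$ and $|\xi|\le2/v_c$.
\end{lemma}

\begin{proof}
Let $s=\pm1$ and $c\notin J$. The event $\sigma_c=s$ has indicator
$(1+s\sigma_c)/2$. By (\ref{eq:moments}), the conditional mean of
$\prod_{a\in J}\sigma_a$ is
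\[
\frac{s\det U_J+\det U_{J\cup c}}{s+U_{cc}}\,=\,
\frac1{s+U_{cc}}\det\begin{pmatrix}U_J&u_J\\u_J^*&s+U_{cc}\end{pmatrix}
\,=\,\det\Bigl(U_J-\frac{u_Ju_J^*}{s+U_{cc}}\Bigr).
\]
The matrix $I+sU^{(c)}$ is a Schur complement of $I+sU\succeq0$. We also
have $I-sU^{(c)}\succeq I-sU^\circ\succeq0$ because $s\xi>0$. Hence
$U^{(c)}$ is a contraction. The last sentence holds because $\xi$ takes the
value $s/(1+sU_{cc})$ with probability $(1+sU_{cc})/2$.
\end{proof}

A spin with mean $m$ has entropy $\eta(m)=h((1+m)/2)$. If $m\in[-1,1]$ is
random with mean $m_0$, then $\eta(m_0)-\EE\,\eta(m)$ is the expected
relative entropy of a spin with mean $m$ from a spin with mean $m_0$.
Pinsker's inequality and the $\chi^2$ bound for relative entropy give
\begin{equation}\label{eq:pinsker}
\frac{\Var m}{2}\,\le\,\eta(m_0)-\EE\,\eta(m)\,\le\,\frac{\Var m}{1-m_0^2},
\end{equation}
where we assume $|m_0|<1$ on the right. We define the {\em entropy deficit}
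of $U$ to be
\[
D(U)\,=\,\sum_{a\in V}\eta(U_{aa})\,-\,H(\PP_U).
\]

\begin{proposition}\label{prop:lower}
Every Hermitian contraction $U$ satisfies $D(U)\ge\Phi/8$.
\end{proposition}

\begin{proof}
Order the sites, and let $m_a$ be the conditional mean of $\sigma_a$ given
the earlier spins. The chain rule and (\ref{eq:pinsker}) imply
$D(U)\ge\frac12\sum_a\Var m_a$. Put $\ell_a=\sum_{b<a}X_{ab}\sigma_b$ and
$s_a=\sum_{b<a}X_{ab}^2$. Then
$\Cov(m_a,\ell_a)=\Cov(\sigma_a,\ell_a)=-s_a$, while $\Var\ell_a\le2s_a$ by
(\ref{eq:ward}). The Cauchy--Schwarz inequality gives $\Var m_a\ge s_a/2$.
Finally, $\sum_a s_a=\Phi/2$.
\end{proof}

This inequality cannot be reversed without a logarithm.

\begin{example}\label{ex:hadamard}
Let $n\ge2$ be a power of two, and let $U$ be Sylvester's Hadamard matrix
divided by $\sqrt n$. Then $\Phi=1-1/n$ and
$\sum_a\eta(U_{aa})\ge n\log2-1$. The kernel $K$ is a projection of rank
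$n/2$, so $\PP_U$ is supported on at most
$\binom n{n/2}\le2^n/\sqrt n$ points. We conclude that
$D(U)\ge\frac12\log n-1$.\hfill$\diamondsuit$
\end{example}

\section{Random Conditioning}\label{s:conditioning}

The aim of this section is to prove the following converse to Proposition
\ref{prop:lower}.

\begin{theorem}\label{thm:finite}
Let $U$ be a Hermitian contraction on $n$ sites, and let $\kappa>0$ and
$0<\varepsilon\le1$. If $v_a\ge2\kappa$ for all sites $a$, and
$\Phi\le\varepsilon n$, then
\[
D(U)\,\le\,C\,\kappa^{-8}\,\varepsilon n\,\log^3(e/\varepsilon).
\]
\end{theorem}

We shall reveal spins in a random order and show that most of them are
nearly as uncertain, when their turn comes, as they were at the start.
Random conditioning is a standard way to reduce correlations
\cite{Mon, RT}, and random orders were used for the entropy of
determinantal measures in \cite{Mes}. We need to follow the conditioned
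matrix until only a fraction $\varepsilon$ of the sites is left. During
this long run $\Phi$ must not grow by a power of $1/\varepsilon$. We
control it with the help of $\Psi$. Following traces of loops along a
random flow is also familiar from the theory of random band matrices
\cite{YY}. In our situation two traces suffice.

Fix $0<\kappa\le1$ and $0<\mu\le\kappa^2/16$. We call a Hermitian
contraction {\em tame} if
\begin{equation}\label{eq:tame}
v_a\ge\kappa\qquad\text{and}\qquad\varphi_a\le\mu^2
\qquad\text{for all sites }a.
\end{equation}
For a function $F$ of the matrix $U$, we set
\[
\cL F\,=\,\sum_{c}v_c\,\bigl(\EE\,F(U^{(c)})-F(U)\bigr).
\]
This is the drift of $F$ when each site $c$ is revealed at rate $v_c$.

\begin{lemma}\label{lem:drift}
At every tame matrix $U$ we have
\[
\cL\Phi\,\le\,-\kappa\,\Phi+\frac{50}\kappa\,\Psi
\qquad\text{and}\qquad
\cL\Psi\,\le\,500\,\mu\,\Phi .
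\]
\end{lemma}

\begin{proof}
Fix $c$ and use the notation of Lemma \ref{lem:update}. Let $X^\circ$ be
$X$ with row and column $c$ deleted, and put $x_a=X_{ac}=|u_a|^2$. Note
that $x_a\le\sqrt{\varphi_c}\le\mu$. For distinct $a,b\ne c$,
\[
|U^{(c)}_{ab}|^2\,=\,X_{ab}
-2\xi\,{\rm Re}\bigl(u_a\overline{U_{ab}}\,\overline{u_b}\bigr)
+\xi^2x_ax_b .
\]
Thus conditioning replaces $X$ by $X^\circ+R$, where
$R=-2\xi S+\xi^2Q$. Here $Q$ is the off-diagonal part of $xx^{\mathsf T}$,
and $S$ is the entrywise real part of
$\diag(u)\,\overline G\,\diag(\overline u)$, with $G$ the off-diagonal
part of $U^\circ$. Both $Q$ and $S$ are real symmetric. Since $\|G\|\le2$,
we have
\[
\|Q\|\le\|Q\|_F\le\varphi_c,\qquad\|S\|\le2\mu,\qquad
\|S\|_F^2\le\sum_{a,b}x_aX_{ab}x_b=(X^3)_{cc}.
\]
The next estimate is the one that gains a factor $\mu$. It keeps $G$ in
operator norm and so uses the cancellation among its entries. As $X^\circ$
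is real,
\[
\|X^\circ S\|_F^2\,\le\,
\|X^\circ\diag(u)\|_F^2\cdot\|G\|^2\cdot\max_a|u_a|^2
\,\le\,4\mu\sum_aX_{ac}\,\varphi_a .
\]
The sum of the right hand side over $c$ is at most $4\mu\Phi$.

By Lemma \ref{lem:update} we have $|\xi|\le2/\kappa$,
$\,v_c\,\EE\,\xi^2=1$ and $v_c\,\EE\,\xi^4\le4/\kappa^2$. We also have
$\sum_c\varphi_c^2\le\mu^2\Phi$ and $\mu^2/\kappa^2\le\mu/16$. Using
$\|Y+Z\|_F^2\le2\|Y\|_F^2+2\|Z\|_F^2$ and $\|X^\circ\|\le1$, we find
\begin{align}
\sum_cv_c\,\EE\|R\|_F^2&\,\le\,8\tr X^3+\frac{8\mu^2}{\kappa^2}\Phi
\,\le\,8\tr X^3+\frac\mu2\Phi\,\le\,9\,\Phi,\label{eq:R2}\\
\sum_cv_c\,\EE\|X^\circ R\|_F^2&\,\le\,32\mu\Phi+\frac{8\mu^2}{\kappa^2}\Phi
\,\le\,33\,\mu\Phi.\label{eq:XR}
\end{align}
Furthermore $\|R\|\le8\mu/\kappa+4\mu^2/\kappa^2\le9\mu/\kappa$, so
$\|R\|^2\le6\mu$. Together with (\ref{eq:R2}) this gives
\begin{equation}\label{eq:R4}
\sum_cv_c\,\EE\tr R^4\,\le\,54\,\mu\Phi .
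\end{equation}
In terms that are linear in $R$, the matrix $S$ drops out because
$\EE\,\xi=0$. Since all entries of $X$ are nonnegative, we get for every
$j\ge1$ that
\begin{equation}\label{eq:linear}
v_c\,\EE\tr\bigl((X^\circ)^jR\bigr)\,=\,\tr\bigl((X^\circ)^jQ\bigr)
\,\le\,(X^{j+2})_{cc}.
\end{equation}

We can now bound $\cL\Phi$. Expanding the square gives
\[
\tr(X^\circ+R)^2\,=\,\Phi-2\varphi_c+2\tr(X^\circ R)+\|R\|_F^2 .
\]
From (\ref{eq:R2}) and (\ref{eq:linear}) we obtain
$\cL\Phi\le-2\kappa\Phi+10\tr X^3+\mu\Phi/2$. The first assertion follows
because $\mu\le\kappa$ and
$10\tr X^3\le10\sqrt{\Phi\Psi}\le\kappa\Phi/2+50\Psi/\kappa$.

We turn to $\cL\Psi$. The trace of $X^4$ is the total weight of closed
walks of length four. As $X_{cc}=0$, a walk of nonzero weight can visit $c$
twice only in opposite positions. By inclusion-exclusion,
\[
\tr(X^\circ)^4\,=\,\Psi-4(X^4)_{cc}+2\varphi_c^2 .
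\]
The terms of degree at least two in $R$ in the expansion of
$\tr(X^\circ+R)^4$ add up to
\[
4\|X^\circ R\|_F^2+2\tr(X^\circ RX^\circ R)+4\tr(X^\circ R^3)+\tr R^4
\,\,\le\,\,8\|X^\circ R\|_F^2+3\tr R^4,
\]
by the Cauchy--Schwarz inequality. Combining this with (\ref{eq:XR}),
(\ref{eq:R4}) and (\ref{eq:linear}) yields
\[
\cL\Psi\,\le\,-4\tr\bigl((\diag(v)-X)\,X^4\bigr)
+\bigl(2\mu^2+264\mu+162\mu\bigr)\Phi .
\]
The covariance matrix $\diag(v)-X$ and the matrix $X^4$ are both positive
semidefinite. Hence the first term is nonpositive, and the lemma is proved.
\end{proof}

The rates $v_c$ were chosen to make the covariance matrix appear in the
last step. To keep the matrix tame, we simply give up on any site that
violates (\ref{eq:tame}). This costs at most one bit of entropy, and it
does not increase $\Phi$ or $\Psi$.

\begin{proof}[Proof of Theorem \ref{thm:finite}]
Note that $\kappa\le1/2$. We fix the parameters
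\[
\tau=\frac{\log(e/\varepsilon)}{\kappa},\qquad
\mu=\frac{\kappa^2}{25000\,\tau},\qquad\beta=\frac{500\,\mu}\kappa .
\]
Then $\tau\ge1$, $\,\mu\le\kappa^2/16$ and $\beta\le1$. To {\em clean} a
matrix means to delete, one at a time, the first site that violates
(\ref{eq:tame}), until the remaining principal submatrix is tame. The empty
matrix counts as tame. Spins at deleted sites are never looked at.

Draw $\sigma$ from $\PP_U$. We define matrices $U_t$ for $0\le t\le\tau$,
using clocks that are independent of $\sigma$. Let $U_0$ be the result of
cleaning $U$. Each site $c$ of the current matrix is revealed at a rate
equal to its current variance $v_c$. When this happens we read $\sigma_c$,
apply the update in Lemma \ref{lem:update}, and clean. At all times $U_t$
is tame, and $\PP_{U_t}$ is the conditional law of the remaining spins
given the past. This is a Markov chain with finitely many states.

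Let $\Phi_t$ and $\Psi_t$ denote the values of $\Phi$ and $\Psi$ at $U_t$.
Three kinds of sites are unrevealed at time $\tau$. There are $N_1$ sites
that were deleted with $\varphi_a>\mu^2$, there are $N_2$ other deleted
sites, and there are $N_3$ sites that are still present. We proceed in
three steps.

\smallskip
{\em Step 1: The two traces.} By Lemma \ref{lem:drift} and our choice of
parameters,
\[
\cL(\Psi+\beta\Phi)\,\le\,\frac{50\beta}\kappa\,\Psi\,=\,\frac\Psi\tau .
\]
Cleaning does not increase $\Psi+\beta\Phi$, whose initial value is at most
$2\varepsilon n$. Dynkin's formula and Gr\"onwall's inequality give
$\EE\,\Psi_t\le2e\,\varepsilon n\le6\varepsilon n$ for all $t\le\tau$.

Deleting a site $a$ lowers $\Phi$ by $2\varphi_a$. This exceeds $2\mu^2$
for each site counted by $N_1$. Put $\Gamma=\EE\int_0^\tau\Phi_t\,dt$.
Dynkin's formula and the first inequality of Lemma \ref{lem:drift} show that
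\[
\EE\,\Phi_\tau+2\mu^2\,\EE N_1\,\le\,\varepsilon n-\kappa\,\Gamma
+\frac{50}\kappa\cdot6\varepsilon n\tau .
\]
We conclude that
\begin{equation}\label{eq:budget}
\Gamma\,\le\,C\kappa^{-2}\tau\,\varepsilon n\qquad\text{and}\qquad
\EE N_1\,\le\,C\kappa^{-5}\tau^3\,\varepsilon n .
\end{equation}

{\em Step 2: The diagonal.} Let $m_a(t)$ be the diagonal entry of $U_t$ at
the site $a$, as long as $a$ is present. Afterwards we freeze it at the
value it had just before $a$ was revealed or deleted. Thus $m_a(0)=U_{aa}$.
While $a$ is present, revealing another site $c$ changes $m_a$ by
$-\xi X_{ac}$. This jump occurs at rate $v_c$, and it has mean zero and
variance $X_{ac}^2/v_c$. Hence $m_a$ is a martingale, and
\begin{equation}\label{eq:diagonal}
\sum_a\Var m_a(\tau)\,=\,\Gamma .
\end{equation}
For a site counted by $N_2$, the variance $1-m_a^2$ has dropped from at
least $2\kappa$ to below $\kappa$. This forces
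$|m_a(\tau)-m_a(0)|>\kappa/2$. Also, each site that is present is revealed
at rate at least $\kappa$. Therefore
\begin{equation}\label{eq:lost}
\EE N_2\,\le\,4\Gamma/\kappa^2\qquad\text{and}\qquad
\EE N_3\,\le\,ne^{-\kappa\tau}\,\le\,\varepsilon n .
\end{equation}

{\em Step 3: Entropy.} Once the randomness in the clocks is fixed, our
procedure is a decision tree that queries coordinates of $\sigma$. The
entropy of the leaf it reaches is at most $H(\PP_U)$. When $\sigma_a$ is
queried, its conditional mean is $m_a(\tau)$. We apply the chain rule and
then average over the clocks. This gives
\[
H(\PP_U)\,\ge\,\EE\sum_{a\text{ revealed}}\eta(m_a(\tau))\,\ge\,
\sum_a\EE\,\eta(m_a(\tau))-\EE(N_1+N_2+N_3)\log2 .
\]
Using (\ref{eq:pinsker}) and (\ref{eq:diagonal}), we arrive at
\[
D(U)\,\le\,\frac\Gamma{2\kappa}+\EE(N_1+N_2+N_3)\log2 .
\]
By (\ref{eq:budget}) and (\ref{eq:lost}), this is at most
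$C\kappa^{-5}\tau^3\varepsilon n
=C\kappa^{-8}\varepsilon n\log^3(e/\varepsilon)$.
\end{proof}

\section{Unions of Arcs}\label{s:arcs}

We now return to stationary processes. We begin with the sets that answer
the question of Lyons and Steif.

\begin{example}\label{ex:paley}
Let $p$ be an odd prime. Let $A_p\subset\TT$ be the union of the $(p-1)/2$
arcs $[j/p,(j+1)/p)$, where $j$ runs over the nonzero squares modulo $p$.
Its measure is $1/2-1/(2p)$, and its Fourier coefficients are
\[
\hat{\bf 1}_{A_p}(k)\,=\,\sum_je^{-2\pi ijk/p}\cdot
\int_0^{1/p}e^{-2\pi ikx}\,dx .
\]
The integral has modulus at most $1/p$, and it vanishes if $k$ is a nonzero
multiple of $p$. If $p\nmid k$ then the sum equals $(g-1)/2$ for a Gauss
sum $g$ of modulus $\sqrt p$. Hence $|\hat{\bf 1}_{A_p}(k)|\le p^{-1/2}$
for all $k\ne0$. By (\ref{eq:sup}), we have
$\cE({\bf 1}_{A_p})\le1/(4p)$.\hfill$\diamondsuit$
\end{example}

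\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\Lambda\subset\ZZ^d$ be a cube. The restriction of $\PP^f$ to
$\Lambda$ is $\PP_U$, where $U=(2\hat f(b-a)-\delta_{ab})_{a,b\in\Lambda}$.
All variances are equal to $4\alpha(1-\alpha)$. The ratio $\Phi/|\Lambda|$
is at most $16\,\cE(f)\le1$, and it converges to $16\,\cE(f)$ as $\Lambda$
grows. The ratio $D(U)/|\Lambda|$ converges to $h(\alpha)-H(f)$. The two
inequalities now follow from Proposition \ref{prop:lower} and Theorem
\ref{thm:finite}, with $\kappa=2\alpha(1-\alpha)$ and
$\varepsilon=16\,\cE(f)$.

If $H({\bf 1}_{A_n})\to\log2$ then $h(|A_n|)\to\log2$, so $|A_n|\to1/2$.
When $|A_n|\to1/2$, the two inequalities show that
$H({\bf 1}_{A_n})\to\log2$ is equivalent to $\cE({\bf 1}_{A_n})\to0$. By
(\ref{eq:sup}), this means that the nontrivial Fourier coefficients tend to
zero uniformly. The sets in Example \ref{ex:paley} satisfy both conditions.
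\end{proof}

No other way of placing the same number of arcs does much better.

\begin{theorem}\label{thm:arcs}
Let $H_N$ be the supremum of $H({\bf 1}_A)$ over all unions $A$ of at most
$N$ arcs in $\TT$. For $N\ge2$ we have
\[
\frac1{48\,N}\,\,\le\,\,\log2-H_N\,\,\le\,\,\frac{C\log^3N}{N}.
\]
\end{theorem}

\begin{proof}
Choose a prime $p$ with $N<p<2N$. The set $A_p$ is a union of at most $N$
arcs. Its measure $\alpha$ lies in $[1/3,1/2]$, and
$\log2-h(\alpha)\le(2\alpha-1)^2=p^{-2}$. The upper bound follows from
Theorem \ref{thm:main} and $\cE({\bf 1}_{A_p})\le1/(4p)$.

For the lower bound, let $A$ be any union of at most $N$ arcs. Put
$\alpha=|A|$ and $w=\alpha(1-\alpha)$. The function $r(t)=|A\cap(A+t)|$ has
Fourier coefficients $|\hat{\bf 1}_A(k)|^2$, and it satisfies
$r(t)\ge\alpha-N|t|$. By Parseval's identity,
\[
\cE({\bf 1}_A)\,=\,\int_\TT(r(t)-\alpha^2)^2\,dt\,\ge\,
2\int_0^{w/N}(w-Nt)^2\,dt\,=\,\frac{2w^3}{3N}.
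\]
Pinsker's inequality gives $\log2-h(\alpha)\ge2(\alpha-1/2)^2=1/2-2w$.
Using Theorem \ref{thm:main}, we obtain
$N(\log2-H({\bf 1}_A))\ge1/2-2w+4w^3/3$. This polynomial is decreasing on
$[0,1/4]$, and its value at $w=1/4$ is $1/48$.
\end{proof}

\section{Couplings}\label{s:couplings}

So far we have compared a kernel with its diagonal. In this section we
compare two arbitrary kernels. For a matrix $\Delta$ we write
$|\Delta|_4=(\sum_{a,b}|\Delta_{ab}|^4)^{1/4}$. If $\Delta$ is the
difference of two kernels on $n$ sites, then its rows have length at most
$1$, so
\[
|\Delta|_4^4\,\le\,n\cdot\max_{a,b}|\Delta_{ab}|^2\,\le\,n.
\]
Thus the next theorem applies whenever all entries of $\Delta$ are small,
even if its trace norm is of order $n$.

\begin{theorem}\label{thm:coupling}
Let $K$ and $K'$ be kernels on the same $n$ sites, and set
$\delta=n^{-1/4}|K-K'|_4$. The corresponding random sets can be coupled so
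that $\EE\,|\mathcal S\,\triangle\,\mathcal S'|\le3\,\delta^{1/13}\,n$.
\end{theorem}

The proof uses Eldan's stochastic localization \cite{Eld}, in the form of
noisy observations described in \cite{EM}. We drive two such processes by
the same Brownian motion. A coupling of this kind was used for the Ising
model by Nam, Sly and Zhang \cite{NSZ}. Equations like (\ref{eq:sde}) below
are known in physics, where they describe continuously monitored free
fermions \cite{CTD}. What we need is their stability in the norm
$|\cdot|_4$.

\begin{proof}
Put $U=2K-I$ and $U'=2K'-I$. By a limit argument we may assume that
$\|U\|,\|U'\|<1$, and we may also assume $\delta>0$. The probability of
$\mathcal S=J$ is then proportional to $\det L_J$, where
$L=(I+U)(I-U)^{-1}$ is positive definite. For $y\in\RR^V$, reweighting
$\PP_U$ by $e^{y\cdot\sigma}$ replaces $L$ by
$L^y=\diag(e^y)\,L\,\diag(e^y)$. The reweighted law is therefore
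$\PP_{U^y}$, where $U^y=I-2(I+L^y)^{-1}$. Let $E_c$ be the matrix unit in
position $(c,c)$. From $\partial_cL^y=E_cL^y+L^yE_c$ we compute
\begin{equation}\label{eq:derivatives}
\partial_cU^y=E_c-U^yE_cU^y,\qquad
\partial_c^2U^y=-E_cU^y-U^yE_c+2\,U^y_{cc}\,U^yE_cU^y .
\end{equation}

Let $W$ be a standard Brownian motion in $\RR^V$, and let $Y$ solve
\begin{equation}\label{eq:filter}
dY_c\,=\,U^{Y}_{cc}\,dt+dW_c,\qquad Y(0)=0 .
\end{equation}
The drift is bounded and Lipschitz, so there is a unique strong solution,
and it is unique in law. Now consider the process $t\sigma+B(t)$, where
$\sigma\sim\PP_U$ and $B$ is an independent Brownian motion. By Bayes'
rule, the law of $\sigma$ given this process up to time $t$ is $\PP_{U^y}$,
where $y$ is its current value. The innovation theorem
\cite[Chapter 7]{LiS} says that subtracting the integral of the conditional
mean of the drift leaves a Brownian motion. So this process also satisfies
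(\ref{eq:filter}), and it has the same law as $Y$. It follows that
$\sigma=\lim_{t\to\infty}Y(t)/t$ exists and has law $\PP_U$. Its law given
$Y(t)$ is $\PP_{U(t)}$, where $U(t)=U^{Y(t)}$. It\^o's formula and
(\ref{eq:derivatives}) give
\begin{equation}\label{eq:sde}
dU(t)\,=\,\sum_c\bigl(E_c-U(t)E_cU(t)\bigr)\,dW_c\,-\,U(t)_{\rm off}\,dt,
\end{equation}
where the subscript denotes the off-diagonal part.

We construct $U'(t)$ and $\sigma'$ from $U'$ using the same $W$. This is
our coupling. The matrices $\Delta=U(t)-U'(t)$ and $M=(U(t)+U'(t))/2$
satisfy
\[
d\Delta\,=\,-\sum_c(\Delta E_cM+ME_c\Delta)\,dW_c-\Delta_{\rm off}\,dt .
\]
Define real symmetric matrices by $Z_{ab}=|\Delta_{ab}|^2$ and
$P_{ab}=|M_{ab}|^2$. Since $M$ is a contraction, $P$ has row sums at most
$1$, and so $\|P\|\le1$. The quadratic variation of $\Delta_{ab}$ grows at
the rate
\[
q_{ab}\,=\,\sum_c|\Delta_{ac}M_{cb}+M_{ac}\Delta_{cb}|^2\,\le\,
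2\,(ZP+PZ)_{ab}.
\]
The Hessian of $z\mapsto|z|^4$ on the complex plane has norm $12|z|^2$, and
the term $-\Delta_{\rm off}\,dt$ can only decrease $|\Delta|_4$. Hence the
drift of $|\Delta|_4^4=\tr Z^2$ is at most
\[
6\sum_{a,b}Z_{ab}\,q_{ab}\,\le\,24\tr(Z^2P)\,\le\,24\,|\Delta|_4^4 .
\]
All coefficients are bounded, so Gr\"onwall's inequality gives
$\EE|\Delta(t)|_4^4\le e^{24t}(2\delta)^4n$. By H\"older's inequality,
$\sum_a\EE|\Delta_{aa}(t)|\le2e^{6t}\delta n$.

On the other hand, $U_{aa}(t)$ is the conditional mean of $\sigma_a$ given
$Y(t)$. Therefore
\[
\EE|\sigma_a-U_{aa}(t)|\,=\,\EE\bigl(\sigma_a-U_{aa}(t)\bigr)^2\,\le\,
\EE\bigl(\sigma_a-{\rm sign}\,Y_a(t)\bigr)^2\,\le\,2e^{-t/2}.
\]
The equality holds because both sides equal $\EE(1-U_{aa}(t)^2)$. The last
step uses that a standard Gaussian exceeds $\sqrt t$ with probability at
most $e^{-t/2}/2$. The same bound holds for $\sigma'$. By the triangle
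inequality,
\[
\EE\,|\mathcal S\,\triangle\,\mathcal S'|\,=\,
\frac12\sum_a\EE|\sigma_a-\sigma'_a|\,\le\,
\bigl(2e^{-t/2}+e^{6t}\delta\bigr)\,n .
\]
Since $\delta\le1$, we can choose $t\ge0$ with $e^{-t/2}=\delta^{1/13}$.
\end{proof}

Ornstein's distance $\bar d$ between two stationary random subsets of
$\ZZ^d$ is the least probability that they disagree at the origin, over all
stationary couplings. Entropy is continuous in this metric, by Fano's
inequality.

\begin{corollary}\label{cor:dbar}
Any two symbols satisfy
$\,\bar d(\PP^f,\PP^g)\le3\,\sup_k|\hat f(k)-\hat g(k)|^{1/26}$. A sequence
$\PP^{f_n}$ converges to $\PP^f$ in the metric $\bar d$ if and only if it
converges weakly and $|\hat f_n|\to|\hat f|$ uniformly on $\ZZ^d$.
\end{corollary}

\begin{proof}
On any cube, Theorem \ref{thm:coupling} applies with
$\delta\le\sup_k|\hat f(k)-\hat g(k)|^{1/2}$. Extend the coupling
arbitrarily outside the cube, and move the origin to a uniformly random
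point of the cube. Any weak limit along growing cubes is a stationary
coupling with the asserted bound.

We have $\hat f(0)=\PP^f(0\in\mathcal S)$ and
$|\hat f(k)|^2=\hat f(0)^2-\PP^f(\{0,k\}\subseteq\mathcal S)$ for $k\ne0$.
These are Lipschitz functions for $\bar d$, uniformly in $k$. Hence the two
conditions are necessary. Conversely, suppose they hold. Every subsequence
of $(f_n)$ has a further subsequence with a weak-$*$ limit $g$, which is a
symbol. Along it $\hat f_n\to\hat g$ pointwise, so $\PP^g=\PP^f$. Since
$|\hat f_n|\to|\hat f|$ uniformly and $\hat f$ vanishes at infinity, the
convergence $\hat f_n\to\hat g$ is uniform. The first assertion now gives
convergence in $\bar d$ along that subsequence, and this suffices.
\end{proof}

Thus independent bits are not special. Projection processes can imitate
every symbol.

\begin{corollary}\label{cor:dense}
Let $0<\alpha<1$. For every symbol $f$ with mean $\alpha$, the process
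$\PP^f$ is a $\bar d$-limit of projection processes of density $\alpha$.
The entropies of these projection processes fill an interval. Its right
endpoint is $h(\alpha)$, and that value is not attained.
\end{corollary}

\begin{proof}
Divide $\TT^d$ into $r=m^d$ congruent cubes. Let $f_m$ be the step function
whose value on the $j$th cube is the average $p_j$ of $f$ there. Then
$f_m\to f$ in $L^1$. Let $\zeta_j\in\{0,1\}$ be independent with means
$p_j$, and let $A$ be the union of the cubes with $\zeta_j=1$. The $k$th
Fourier coefficient of ${\bf 1}_A-f_m$ has modulus at most
\[
\Bigl|\frac1r\sum_j(\zeta_j-p_j)\,e^{-2\pi i\,j\cdot k/m}\Bigr| .
\]
This depends only on $k$ modulo $m$, and its fourth moment is at most
$3/r^2$. Summing over the $r$ residue classes, we find an outcome for which
all these numbers are at most $(3/r)^{1/4}$. The case $k=0$ shows that we
can achieve $|A|=\alpha$ by changing $A$ on a set of measure at most
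$(3/r)^{1/4}$. As $m\to\infty$, the resulting sets satisfy
$\hat{\bf 1}_A\to\hat f$ uniformly. Now apply Corollary \ref{cor:dbar}.

Two sets $A,B$ of measure $\alpha$ are joined by an $L^1$-continuous path
of such sets, obtained by exchanging growing parts of $A\setminus B$ and
$B\setminus A$. Hence their entropies form an interval. Taking $f=\alpha$
shows that the supremum is $h(\alpha)$. It is not attained, by the left
inequality in Theorem \ref{thm:main}.
\end{proof}

Two quantitative questions remain. Example \ref{ex:hadamard} shows that
Theorem \ref{thm:finite} needs at least one logarithm. That example relies
on a finite set of sites whose number of points is fixed, and we expect no
such loss in the stationary case.

\begin{conjecture}
The factor $\log^3(1/\cE(f))$ in Theorem \ref{thm:main} can be replaced by
a constant depending on $\alpha$. In particular, $\log2-H_N$ is of order
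$1/N$.
\end{conjecture}

We have made no attempt to optimize the exponents in this section.

\begin{problem}
Find the best H\"older exponent in Corollary \ref{cor:dbar}. Is every
exponent less than $1$ admissible, at the cost of a larger constant?
\end{problem}

\end{document}
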